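\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cancap}{\mathrm{cap}_{0,\infty}}
\newcommand{\gr}{\mathrm{g}}
\newcommand{\hgt}{\mathrm{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Algebraic units and sums of squares]{A sum-of-squares proof of equidistribution for the conjugates of algebraic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Levenberg and Londhe on the zeros of integer polynomials
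of small height relative to a compact set of Cantor capacity one. On the Riemann sphere, the
logarithmic kernel is a power series, with positive coefficients, in an inner product. The integrality of
the discriminant then forces a sum of squares of moments to vanish, and this identifies the limit measure.
The proof uses no pluripotential theory, no tail estimates and no uniqueness theorem for energy minimizers.
It covers regular and irregular sets at once.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns the limiting distribution of the zeros of integer polynomials of small height.
The model result is Bilu's theorem \cite{Bilu}: Galois orbits of growing size whose Weil height tends to zero
become uniformly distributed on the unit circle. Rumely \cite{Rumely} replaced the circle by a
compact set of logarithmic capacity one, and Pritsker \cite{Pritsker} treated polynomials with simple zeros
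in that setting. Adelic versions appear in \cite{BR, FRL}.
For algebraic units, the points $0$ and $\infty$ play equal roles, and the appropriate measure of the size of a
compact set $K\subset\C\setminus\{0\}$ is Cantor's capacity $\Cancap(K)$ \cite{Cantor}.
Its definition is recalled in Section~\ref{S:prelim}.
\smallskip

Write $\gr_K(\cdot,0)$ and $\gr_K(\cdot,\infty)$ for the Green's functions of $K$ with poles at $0$ and $\infty$.
A polynomial $p(z)=a_dz^d+\dots+a_0$ with $a_0a_d\neq0$ and zeros $x_1,\dots,x_d$ has
\emph{height} and \emph{zero measure}
\[
\hgt_K(p):=\frac1d\Big(\log|a_0a_d|+\sum_{i=1}^d[\gr_K(x_i,0)+\gr_K(x_i,\infty)]\Big),
\qquad
\nu_p:=\frac1d\sum_{i=1}^d\delta_{x_i}.
\]
Our purpose is to give a simple proof of the main theorem of Levenberg and Londhe \cite[Theorem 1.1]{LL}.

\begin{theorem}\label{T:main}
Suppose that $K\subset\C\setminus\{0\}$ is compact and $\Cancap(K)=1$. Let $p_n\in\Z[z]$ be polynomials with
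simple zeros for which $\deg p_n\to\infty$ and $\hgt_K(p_n)\to0$. Then
\[
\int f\,d\nu_{p_n}\longrightarrow\int f\,d\nu_K
\]
for every bounded continuous function $f$ on $\C$.
\end{theorem}

The limit is $\nu_K:=s_1\nu_K^0+s_2\nu_K^\infty$. Here $\nu_K^0$ and $\nu_K^\infty$ are the harmonic
measures of $K$ at $0$ and $\infty$, and $\bs=(s_1,s_2)$ is any probability vector annihilated by the
matrix $\Gamma$ in \eqref{E:matrix}. The proof also shows that such a vector exists whenever the
hypotheses of the theorem hold.
\smallskip

The proof in \cite{LL} lifts $K$ and the $p_n$ to $\C^2$ and establishes an equidistribution theorem there,
which we neither use nor reprove. That route relies on Monge--Amp\`ere measures and on DeMarco's homogeneous potential theory,
and it needs an appendix for irregular sets. (We refer to the April 2025 version of \cite{LL}. The references in
\cite{QY} point to a later version, which we have not seen.)

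The closest arguments in one variable are those of \cite{Rumely, Pritsker}, in the case of one pole.
There one controls the zeros that escape to infinity, locates the support of a limit measure, bounds its energy
by the discriminant, and then invokes the uniqueness of the equilibrium measure.
For regular $K$ and minimal polynomials, Theorem~\ref{T:main} can also be deduced from the
general theorem of Favre and Rivera-Letelier \cite{FRL}, which assumes continuous potentials.
\smallskip

We keep only the discriminant bound. The remaining work is done by the expansion
\[
\log\frac{(1+|z|^2)(1+|w|^2)}{|z-w|^2}=\sum_{m\geq1}\frac{\langle e(z),e(w)\rangle^m}{m},
\]
where $e$ is an explicit embedding of the Riemann sphere $\sph$ in $\R^4$.
The partial sums are continuous on the compact space $\sph\times\sph$, so there are no tails to estimate and no support to locate.
Each term integrates to a sum of squares of moments, so no uniqueness theorem has to be quoted.
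From potential theory we need only Frostman's theorem and the fact that polar sets are null for measures of finite energy.

The ingredients have earlier sources. The use of the discriminant is that of \cite{Bilu, Rumely}.
Working on the whole sphere and comparing the zeros with the expected limit through their mutual energy follows \cite{BR, FRL}.
The positivity of power series in an inner product goes back to Schoenberg \cite{Schoenberg}.
Tan \cite{Tan} applies it, through moments, to energy problems on spheres, and Brauchart discusses an expansion
of this kind for the logarithmic kernel in \cite[Section 2]{UP}. What we contribute is the combination of these ideas,
together with the computation in Lemma~\ref{L:potential} that adapts them to two poles.

\medskip

\noindent{\bf Outline of the paper:} Section~\ref{S:prelim} contains the definitions and the classical facts
that we quote. The proof consists of two lemmas on the kernel in Section~\ref{S:sphere},
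the discriminant bound in Section~\ref{S:integer}, and a passage to the limit in Section~\ref{S:proof}.

\section{Potential theory in the plane}\label{S:prelim}

\subsection{Green's functions}
Throughout, $K\subset\C\setminus\{0\}$ is compact and non-polar, as it must be for the height to be defined.
The logarithmic energy of a compactly supported measure $\mu$ is
$I(\mu):=-\iint\log|z-w|\,d\mu(z)\,d\mu(w)$. The equilibrium measure $\nu_K^\infty$ minimizes $I$ among
probability measures on $K$. We set
\begin{equation}\label{E:green}
\gr_K(z,\infty):=I(\nu_K^\infty)+\int\log|z-w|\,d\nu_K^\infty(w).
\end{equation}
The objects with pole at $0$ are obtained by inversion: $\gr_K(z,0):=\gr_{1/K}(1/z,\infty)$, and
$\nu_K^0$ is the image of $\nu_{1/K}^\infty$ under $z\mapsto1/z$.
Both Green's functions are subharmonic, hence upper semicontinuous, on $\C\setminus\{0\}$.

\begin{result}[{\cite[Theorems 3.3.4 and 3.2.3]{Ransford}}]\label{R:frostman}
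\leavevmode
\begin{enumerate}
\item[(a)] The function $\gr_K(\cdot,\infty)$ is nonnegative, and it vanishes on $K$ outside a polar set.
\item[(b)] If $\mu$ is a finite measure with compact support and $I(\mu)<\infty$, then $\mu(E)=0$ for
every Borel polar set $E$.
\end{enumerate}
\end{result}

\noindent Inversion preserves polar sets, so (a) holds for $\gr_K(\cdot,0)$ as well.

\subsection{Cantor's capacity}
Let $\mathscr P$ be the set of probability vectors $\bs=(s_1,s_2)$, and put
\begin{equation}\label{E:matrix}
\Gamma=(\gamma_{ij}):=
\begin{bmatrix}
\displaystyle\lim_{z\to0}[\gr_K(z,0)+\log|z|] & \gr_K(0,\infty)\\
\gr_K(\infty,0) & \displaystyle\lim_{z\to\infty}[\gr_K(z,\infty)-\log|z|]
\end{bmatrix}.
\end{equation}
The capacity of $K$ with respect to $0$ and $\infty$ is
\[
\Cancap(K):=\exp\Big(-\max_{\bs\in\mathscr P}\min\{(\Gamma\bs)_1,(\Gamma\bs)_2\}\Big).
\]
In Sections~\ref{S:sphere} and~\ref{S:integer} we fix an arbitrary $\bs\in\mathscr P$ and write
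\[
\nu:=s_1\nu_K^0+s_2\nu_K^\infty,\qquad
G:=s_1\gr_K(\cdot,0)+s_2\gr_K(\cdot,\infty),\qquad
q(\bs):=\langle\bs,\Gamma\bs\rangle .
\]
If $\Gamma\bs=0$, then $\nu=\nu_K$ and $q(\bs)=0$.

\section{Potential theory on the sphere}\label{S:sphere}

For a kernel $k$ and measures $\sigma,\tau$ on $\sph$, we abbreviate
\[
k(z,\tau):=\int k(z,w)\,d\tau(w),\qquad k(\sigma,\tau):=\int k(z,\tau)\,d\sigma(z).
\]
Define a continuous injective map $e=(e_1,e_2,e_3,e_4):\sph\to\R^4$ by
\[
e(z):=\frac{(1,\ |z|^2,\ \sqrt2\operatorname{Re}z,\ \sqrt2\operatorname{Im}z)}{1+|z|^2},
\qquad e(\infty):=(0,1,0,0),
\]
and let $\kappa(z,w):=\langle e(z),e(w)\rangle$. For $z,w\in\C$,
\[
\kappa(z,w)=\frac{|1+z\bar w|^2}{(1+|z|^2)(1+|w|^2)}=1-\frac{|z-w|^2}{(1+|z|^2)(1+|w|^2)} .
\]
Thus $0\leq\kappa\leq1$ on $\sph\times\sph$, with $\kappa=1$ exactly on the diagonal, and $\kappa(1/z,1/w)=\kappa(z,w)$.
Our kernel is
\[
L:=-\log(1-\kappa)=\sum_{m\geq1}\frac{\kappa^m}{m}.
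\]
It is nonnegative and symmetric, and it is finite and continuous off the diagonal. With $\ell(z):=\log(1+|z|^2)$, we have for $z,w\in\C$
\begin{equation}\label{E:kernel}
L(z,w)=\ell(z)+\ell(w)-2\log|z-w|,\qquad L(z,\infty)=\ell(z).
\end{equation}

\begin{lemma}\label{L:squares}
Let $\mu,\tau$ be probability measures on $\sph$ such that $L(\mu,\mu)$, $L(\mu,\tau)$ and $L(\tau,\tau)$ are finite. Then
\[
L(\mu,\mu)-2L(\mu,\tau)+L(\tau,\tau)\geq0,
\]
and equality implies $\mu=\tau$.
\end{lemma}

\begin{proof}
Multiplying out $\langle e(z),e(w)\rangle^m$ gives, for any finite real measure $\sigma$,
\begin{equation}\label{E:squares}
\kappa^m(\sigma,\sigma)=\sum_{1\leq j_1,\dots,j_m\leq4}\Big(\int e_{j_1}\cdots e_{j_m}\,d\sigma\Big)^2 .
\end{equation}
Take $\sigma=\mu-\tau$. By monotone convergence in each of its three terms, the expression in the lemma equals
$\sum_{m\geq1}\kappa^m(\sigma,\sigma)/m$, which is nonnegative. If it is zero, then $\sigma$ annihilates every
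polynomial in $e_1,\dots,e_4$ (the constants because $\sigma(\sph)=0$).
These polynomials are dense in $C(\sph,\R)$ by the Stone--Weierstrass theorem, so $\sigma=0$.
\end{proof}

We next compute the potential $\psi(z):=L(z,\nu)$ of the measure $\nu$.

\begin{lemma}\label{L:potential}
The function $\psi$ is bounded on $\sph$. It is continuous at $\mu$-almost every point, for each probability measure
$\mu$ on $\sph$ with $L(\mu,\mu)<\infty$. Moreover, on $\C\setminus\{0\}$,
\begin{equation}\label{E:potential}
\psi(z)=\ell(z)-2s_1\log|z|-2G(z)+C,\qquad\text{where } C=\tfrac12L(\nu,\nu)+q(\bs).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:green} and \eqref{E:kernel}, the function $L(z,\nu_K^\infty)$ differs from $L(z,\infty)-2\gr_K(z,\infty)$ by a constant.
Since $L$ is invariant under inversion, the same is true with $0$ in place of $\infty$.
As
\[
s_1L(z,0)+s_2L(z,\infty)=\ell(z)-2s_1\log|z|,
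\]
the formula for $\psi$ in \eqref{E:potential} holds with some constant $C$.

The function $\psi\geq0$ is continuous on $\sph\setminus K$, and it is bounded above near $K$ because $G\geq0$. Hence it is bounded.
A nonnegative upper semicontinuous function is continuous at each of its zeros. So $\psi$ is continuous at every point
outside the Borel set $E:=\{z\in K:G(z)>0\}$, which is polar by Result~\ref{R:frostman}(a).
If $L(\mu,\mu)<\infty$, then $I(\mu|_K)<\infty$ by \eqref{E:kernel}, and $\mu(E)=0$ by Result~\ref{R:frostman}(b).

It remains to find $C$. Letting $z\to0$ and $z\to\infty$ in the formula for $\psi$ gives
\[
\psi(0)=C-2(\Gamma\bs)_1,\qquad\psi(\infty)=C-2(\Gamma\bs)_2 .
\]
Since $\psi$ is bounded, $L(\nu,\nu)<\infty$, and so $G=0$ holds $\nu$-almost everywhere.
Integrating the formula against $\nu$, we get
\[
L(\nu,\nu)=s_1\psi(0)+s_2\psi(\infty)+C=2C-2q(\bs).\qedhere
\]
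\end{proof}

\section{Polynomials with integer coefficients}\label{S:integer}

Arithmetic enters only through the following estimate.

\begin{lemma}\label{L:disc}
If $p=a_dz^d+\dots+a_0\in\Z[z]$ has $d$ distinct nonzero roots $x_1,\dots,x_d$, then
\[
\frac1{d^2}\sum_{i\neq j}L(x_i,x_j)\leq4\hgt_K(p)+2\int\psi\,d\nu_p-L(\nu,\nu)-2q(\bs).
\]
\end{lemma}

\begin{proof}
The discriminant of $p$ is a nonzero integer, so $|a_d|^{2d-2}\prod_{i\neq j}|x_i-x_j|\geq1$. By \eqref{E:kernel},
\[
\sum_{i\neq j}L(x_i,x_j)\leq2(d-1)A\leq2dA,\qquad\text{where } A:=2\log|a_d|+\sum_i\ell(x_i)\geq0 .
\]
Substitute for $\ell$ from \eqref{E:potential} and use $\prod_i|x_i|=|a_0/a_d|$. This gives
\[
A=2\Big(s_1\log|a_0|+s_2\log|a_d|+\sum_iG(x_i)\Big)+\sum_i(\psi(x_i)-C).
\]
The numbers $\log|a_0|$ and $\log|a_d|$ and both Green's functions are nonnegative, and $s_1,s_2\leq1$.
So the expression in the large parentheses is at most $d\,\hgt_K(p)$. Therefore
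$2A/d\leq4\hgt_K(p)+2\int\psi\,d\nu_p-2C$, and $2C=L(\nu,\nu)+2q(\bs)$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We use the following standard property of weak* convergence on $\sph$ (see \cite[Section 2]{Billingsley}):
\begin{itemize}
\item[$(*)$] if probability measures $\mu_n$ converge to $\mu$, and $f$ is a bounded Borel function that is continuous
at $\mu$-almost every point, then $\int f\,d\mu_n\to\int f\,d\mu$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\nu_n:=\nu_{p_n}$ and $d_n:=\deg p_n$, and let $\bs\in\mathscr P$ be arbitrary for the moment.
The partial sum $L_N:=\sum_{m\leq N}\kappa^m/m$ is at most $L$ everywhere and at most $1+\log N$ on the diagonal.
Hence Lemma~\ref{L:disc} gives
\begin{equation}\label{E:truncated}
L_N(\nu_n,\nu_n)\leq\frac{1+\log N}{d_n}+4\hgt_K(p_n)+2\int\psi\,d\nu_n-L(\nu,\nu)-2q(\bs).
\end{equation}
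Let $\mu$ be the weak* limit on $\sph$ of a subsequence of $\{\nu_n\}$. Along that subsequence,
$L_N(\nu_n,\nu_n)\to L_N(\mu,\mu)$ by \eqref{E:squares}. Letting first $n\to\infty$ and then $N\to\infty$ in \eqref{E:truncated}, we obtain
\[
L(\mu,\mu)\leq2\limsup_n\int\psi\,d\nu_n-L(\nu,\nu)-2q(\bs).
\]
The right side is finite because $\psi$ is bounded. So Lemma~\ref{L:potential} and $(*)$ apply, and the upper limit equals
$\int\psi\,d\mu=L(\mu,\nu)$. Together with Lemma~\ref{L:squares}, this yields
\begin{equation}\label{E:final}
0\leq L(\mu,\mu)-2L(\mu,\nu)+L(\nu,\nu)\leq-2q(\bs).
\end{equation}

Now take $\bs$ with $\Gamma\bs=0$. Then $q(\bs)=0$, so $\mu=\nu_K$ by Lemma~\ref{L:squares}.
The probability measures on $\sph$ form a weak* compact metrizable space, so the full sequence $\{\nu_n\}$ converges to $\nu_K$ on $\sph$.
A bounded continuous function $f$ on $\C$, extended by $f(\infty)=0$, is continuous $\nu_K$-almost everywhere.
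By $(*)$, $\int f\,d\nu_n\to\int f\,d\nu_K$.
\smallskip

Finally, we check that a vector with $\Gamma\bs=0$ exists. By \eqref{E:final}, $q\leq0$ on all of $\mathscr P$.
Since $\Cancap(K)=1$, there is $\bs\in\mathscr P$ for which both entries of $\Gamma\bs$ are nonnegative.
Then $q(\bs)\leq0$ forces $s_i(\Gamma\bs)_i=0$ for $i=1,2$, which suffices if $s_1s_2>0$.
If $\bs=(1,0)$, then $\gamma_{11}=0$, and for $0<t<1$,
\[
(1-t)(\gamma_{12}+\gamma_{21})+t\gamma_{22}=q(1-t,t)/t\leq0 .
\]
Let $t\to0$. As $\gamma_{12},\gamma_{21}\geq0$, we get $\gamma_{21}=0$, so again $\Gamma\bs=0$.
The case $\bs=(0,1)$ is symmetric.
\end{proof}

\begin{remark}
The argument also gives an explicit bound. Suppose that $\Gamma\bs=0$, and put
$\varepsilon_N:=\sup_z[\psi(z)-L_N(z,\nu_K)]$. Since $L_N(\nu_K,\nu_K)\leq L(\nu_K,\nu_K)$,
inequality \eqref{E:truncated} implies
\[
\sum_{m=1}^N\frac1m\,\kappa^m(\nu_n-\nu_K,\nu_n-\nu_K)\leq4\hgt_K(p_n)+\frac{1+\log N}{d_n}+2\varepsilon_N .
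\]
If both Green's functions vanish everywhere on $K$, then $\psi$ is continuous and $\varepsilon_N\to0$ by Dini's theorem.
For such sets, this inequality and \eqref{E:squares} show directly that all moments of $\nu_n-\nu_K$ tend to zero.
See \cite{FRL, Pritsker} for quantitative equidistribution by other methods.
\end{remark}

\end{document}
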